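# The Complexity of Two-Player Zero-Sum Partially Observable Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero-sum partially observable stochastic games (POSGs) are the standard model for adversarial planning with hidden information. With a finite horizon they are PSPACE-hard and solvable in exponential time. We prove that approximating their value is EXPTIME-complete, even when the states are listed explicitly, all actions are public and one player sees everything that the other sees. The main step strengthens the Feige–Kilian theorem on refereed games: exponential time is already captured by games in which one player is shown a secret string and all subsequent play is public. We then classify the problem for three information structures and three input representations. Finally, we give a single finite game whose $n$-stage value cannot be approximated in time $O(2^{n^\delta})$, for some $\delta>0$. This bound is unconditional.

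## 1 Introduction

Planning against an opponent who holds private information is a basic task in security, verification and game playing. Its usual model is the two-player zero-sum *partially observable stochastic game* (POSG), for which solvers are under active development [7, 9, 15].

The complexity of the neighbouring finite-horizon models is well known. Partially observable Markov decision processes (POMDPs) are PSPACE-complete [19], two cooperating agents give a NEXP-complete problem [3], and competing teams give a NEXP$^{\mathrm{NP}}$-complete one [14]. Two competing players with randomised strategies inherit PSPACE-hardness from POMDPs, and linear programming solves their game in exponential time [16].

The gap between these two bounds is of particular interest when the players' information is ordered. A game is *nested* if one player sees everything that the other sees, and *one-sided* if that player also sees the state. These restrictions cut off the hierarchy of beliefs about beliefs. Related games with pure strategies and polynomial length are in PSPACE [8, 20]. To our knowledge, it was open whether the same holds for the value under randomised strategies.

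**Contributions.** We settle this question, with the results shown in Table 1.

| Information | Bounded size | Explicit | Succinct |
|---|---|---|---|
| One-sided | in P | PSPACE-complete | **EXPTIME-complete** |
| Nested | **PSPACE-complete** | **EXPTIME-complete** | EXPTIME-complete |
| General | EXPTIME-complete | EXPTIME-complete | EXPTIME-complete [10] |

*Table 1. Complexity of approximating the finite-horizon value. The main new entries are in bold.*

We first introduce *single-secret games*, which extend the quantified Boolean formula game by one random string shown to one player. We prove that their value is EXPTIME-hard to approximate, even under the promise that it is exponentially close to 0 or to 1. We transfer this bound to explicit nested POSGs and give matching bounds for the two PSPACE entries. Lastly, we show that without ordered information a constant number of states suffices for hardness, and derive an unconditional lower bound for one fixed game.

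**Related work.** Feigenbaum, Koller and Shor [12] asked how the information and recall of the players determine the power of polynomially refereed games. The closest result to ours is that of Feige and Kilian [10]: such games capture EXPTIME when *each* player has a private channel to the referee. This is the bottom right entry of Table 1. We keep their plan of a binary search over low-degree encodings of a computation, ending in a test at a hidden point. What is new is a protocol in which nothing is hidden from one of the players.

Two of our reductions use known ways of saving a verifier's memory. Private fingerprints appear in Condon's work on space-bounded interactive proofs [6]. Feige and Shamir [11] let a finite-state verifier store its memory with two provers. We regard the bottom row of Table 1 as a consequence of the ideas in [10, 11], and include a full proof with the error guarantee that our fixed game needs. That route hides information from both players, so it does not give the upper two rows.

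Our algorithms rest on the classical belief recursion for games with an informed player [1, 18]. For nested games we treat the informed player's belief as the state, as in [13]. Tight finite-horizon bounds were recently obtained for multi-environment POMDPs [4], where the adversary only selects the environment.

## 2 Background

**POSGs.** A POSG $G$ with horizon $H$ has a finite state set $S$, an initial state $s_0$, finite action sets $A_1,A_2$ and finite observation sets $O_1,O_2$. We call the players Alice and Bob. In step $t=0,\dots,H-1$ and state $s$, they simultaneously choose $a=(a_1,a_2)$. A triple $(s',o_1,o_2)$ is drawn from $P_t(\cdot\mid s,a)$, player $i$ observes $o_i$, and Bob pays Alice $r_t(s,a,s')\in[-1,1]$. Rewards are not observed. We write $\bar r_t(s,a)$ for the expected reward of the step.

**Strategies and values.** A strategy maps a player's past actions and observations to a distribution over actions. The game is finite with perfect recall, so the expected total reward has a value $\mathrm{val}(G)$. By Kuhn's theorem, we may describe strategies using private random choices that the player remembers.

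A game is *win/lose* if $r_t(s,a,s')=\mathbf 1_W(s')-\mathbf 1_W(s)$ for some $W\subseteq S\setminus\{s_0\}$. The payoff is then the probability of ending in $W$.

**Information.** In a *nested* game, Alice also observes $(a_2,o_2)$ after each step. In a *one-sided* game, she additionally observes the state. Both are special cases of the *general* model, obtained by enlarging $O_1$.

**Representations.** The horizon is always given in unary. An *explicit* game is given by rational tables $P_t,r_t$. It is *$c$-bounded* if its state, action and observation sets have at most $c$ elements. In a *succinct* game, states, actions and observations are bit strings, and a circuit computes the outcome and reward from $t,s,a$ and random bits. In explicit and succinct games, dependence on $t$ can be removed by putting a counter in the state.

**The approximation problem.** The input is a game $G$, a rational $\theta$ and an integer $k\ge1$ in unary. The task is to distinguish $\mathrm{val}(G)\ge\theta+1/k$ from $\mathrm{val}(G)\le\theta$. Hardness refers to polynomial-time many-one reductions.

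The value of a two-player zero-sum extensive-form game with perfect recall and rational data is computable in time polynomial in the size of its tree [16]. Every version of our problem is therefore in EXPTIME.

**Theorem 1 (Classification).** *The approximation problem has the complexity stated in Table 1. In the first column, the upper bounds hold for $c$-bounded games for every constant $c$, and the lower bounds hold for some constant $c$.*

The next four sections give the constructions behind this theorem. Lemma 1 is proved in Appendix A and all other results in Appendix B.

## 3 Single-Secret Games

All our EXPTIME lower bounds start from the following model.

**Definition 1 (Single-secret game).** A single-secret game is given by a circuit $C:\{0,1\}^\ell\times\{0,1\}^N\to\{0,1\}$ and an owner, Alice or Bob, for each position $1,\dots,N$. A uniformly random $\sigma\in\{0,1\}^\ell$ is shown to Alice only. The owners then publicly write bits $\omega_1,\dots,\omega_N$ in order. Alice wins if $C(\sigma,\omega)=1$.

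For $\ell=0$ this is the PSPACE-complete quantified Boolean formula (QBF) game.

**Theorem 2 (One secret suffices).** *Let $L\in\mathrm{EXPTIME}$. Given a word $x$ and an integer $j\ge1$, one can construct in time polynomial in $|x|+j$ a single-secret game whose value is at least $1-2^{-j}$ if $x\in L$, and at most $2^{-j}$ otherwise. The same bounds hold if Alice chooses $\sigma$ herself.*

A single-secret game is a succinct one-sided POSG whose state consists of $\sigma$ and the bits written so far. Theorem 2 thus gives the last column of Table 1.

**Arithmetisation.** We encode the computation on $x$ by an exponentially long sequence of polynomials, using the degree reduction of Shen [21]. We work in fields $\mathbb F=\mathbb F_2[X]/(X^{2\cdot3^i}+X^{3^i}+1)$. The modulus is irreducible for every $i\ge0$ [17].

**Lemma 1 (Arithmetisation).** *For $L\in\mathrm{EXPTIME}$ there are polynomials $m,d,R$ in $|x|$ with the following property. For every $x$ and every such field with $|\mathbb F|>d$, there are $f_0,\dots,f_T\in\mathbb F[z_1,\dots,z_m]$ of total degree at most $d$, where $T=2^R$, such that:*

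1. *$f_T(0)=1$ if and only if $x\in L$;*
2. *for $t<T$ and $z\in\mathbb F^m$, we have $f_{t+1}(z)=\Psi\big(t,z,f_t(y_1),f_t(y_2),f_t(y_3)\big)$, where $y_i=y_i(t,z)\in\mathbb F^m$;*
3. *the maps $f_0,y_1,y_2,y_3,\Psi$ are computable in time polynomial in $|x|+\log|\mathbb F|$.*

**The role of the secret.** Alice claims that $f_T(0)=1$. Binary search locates an index $t$ such that the players agree on one value of $f_t$ and disagree on a value of $f_{t+1}$. By Lemma 1, they then also disagree on a value of $f_t$. The referee can settle this dispute if it holds a correct value of $f_t$ at a point unknown to Bob. Bob must describe $f_t$ on a line through the disputed point and the hidden one, and a false description is wrong almost everywhere on that line (cf. [2]).

The difficulty is that the hidden value must come from Alice, who may be the liar. We therefore make her seal the restriction of $f_t$ to a whole line, after which Bob has one point of his choice opened. If he is honest and agrees at a random point, then the whole restriction is almost certainly correct. If she is honest, one point tells him nothing about the direction of the line, so every other point stays hidden. Sealing uses $\sigma$ as a one-time pad.

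**The game.** Take the smallest field above with $|\mathbb F|>2^jRd$. The secret is $\sigma=(\sigma_1,\dots,\sigma_R)$ with $\sigma_n\in\mathbb F^{2m+d+1}$. Play follows Algorithm 1, in which $(z,v)$ stands for Alice's disputed claim that $f_{hi}(z)=v$. The checks are evaluated only at the end, and Alice wins if all of them hold.

**Algorithm 1.** The single-secret game for $x$.

1. Set $lo=0$, $hi=T$ and $(z,v)=(0,1)$.
2. For $n=1,\dots,R$, with $mid=(lo+hi)/2$:
   - Alice writes $c_n\in\mathbb F^{2m+d+1}$. Read $c_n+\sigma_n$ as $(u_n,w_n,q_n)$, where $u_n,w_n\in\mathbb F^m$ and $q_n$ is a univariate polynomial of degree at most $d$.
   - Bob writes $\rho_n\in\mathbb F$.
   - Alice writes $(z_n,v_n)$. *Check* that $z_n=u_n+\rho_nw_n$ and $v_n=q_n(\rho_n)$.
   - Bob accepts or disputes. If he accepts, set $lo=mid$ and $n^*=n$. Otherwise set $hi=mid$ and $(z,v)=(z_n,v_n)$.
3. Now $hi=lo+1$. Alice writes $e_1,e_2,e_3\in\mathbb F$. *Check* that $v=\Psi(lo,z,e_1,e_2,e_3)$.
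4. Bob writes $i\in\{1,2,3\}$. Set $y=y_i(lo,z)$ and $e=e_i$.
5. Alice writes $g\in\mathbb F^m$. Bob writes a univariate polynomial $Q$ of degree at most $d$. Alice writes $\mu\in\mathbb F$.
6. If $lo=0$, *check* that $e=f_0(y)$. Otherwise, *check* that either $Q(0)=e$, or both
$$y+\mu g=z_{n^*}+w_{n^*}\quad\text{and}\quad Q(\mu)\ne q_{n^*}(\rho_{n^*}+1).$$

## 4 Values of One-Sided and Nested POSGs

We next give the upper bounds below EXPTIME.

**One-sided games.** Let $\gamma_t(s,\pi_1,\pi_2)$ be the expected reward from step $t$ onwards under strategies $\pi_1,\pi_2$, when play starts in a state $s$ told only to Alice. For $b\in\mathbb R_{\ge0}^S$, put
$$V_t(b)=\max_{\pi_1}\min_{\pi_2}\sum_s b(s)\,\gamma_t(s,\pi_1,\pi_2).$$
A *stage strategy* $x$ gives a distribution $x(\cdot\mid s)$ on $A_1$ for each state. Write $P_t(s',o\mid s,a)$ for the law of the next state and Bob's observation, and define
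$$\mathcal R_t(b,x,a_2)=\sum_{s,a_1}b(s)x(a_1\mid s)\,\bar r_t(s,a),\qquad \Phi_t(b,x,a_2,o)(s')=\sum_{s,a_1}b(s)x(a_1\mid s)\,P_t(s',o\mid s,a).$$

The following lemma is standard [18]. Discounted versions of the Lipschitz bound and the recursion appear in [15] and, for continuous states, in [23]. We include a short proof of the form we use.

**Lemma 2 (Recursion).** *The function $V_t$ is positively homogeneous and $(H-t)$-Lipschitz in the $\ell_1$ norm. Moreover, $V_H=0$ and*
$$V_t(b)=\max_x\min_{a_2}\Big[\mathcal R_t(b,x,a_2)+\sum_{o}V_{t+1}\big(\Phi_t(b,x,a_2,o)\big)\Big].\tag{1}$$

Rounding errors in (1) accumulate additively, so we can evaluate the recursion on a grid.

**Theorem 3 (One-sided games).** *The value of an explicit one-sided game $G$ can be computed to within $\varepsilon$ in space polynomial in $|G|+\log(1/\varepsilon)$. For $c$-bounded games with $c$ fixed, it can be computed to within $\varepsilon$ in time polynomial in $|G|+1/\varepsilon$.*

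**Nested games.** Here Alice knows the joint history, so her belief about the state does not depend on the strategies. Taking a rounded version of that belief as the state gives a one-sided game.

**Lemma 3 (Nested to one-sided).** *Given an explicit nested game $G$ and an integer $K\ge1$, one can construct an explicit one-sided game $\hat G$ with $|\mathrm{val}(G)-\mathrm{val}(\hat G)|\le2|S|H^2/K$, in time polynomial in $|G|+(K+1)^{|S|}$.*

For bounded games this construction takes polynomial time, which places them in PSPACE.

## 5 Hardness under Nested Information

We now show that, unless PSPACE = EXPTIME, no polynomial-time construction can replace Lemma 3 for explicit games.

**Fingerprinting the play.** An explicit game has too few states to store $\sigma$ and $\omega$. It can, however, store their fingerprint at a random point that neither player observes. Once the play is over, Alice shows that $C(\sigma,\omega)=1$ by repeating the play, together with the gate values, once for each constraint of the circuit.

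**Lemma 4 (Explicit simulation).** *Given a single-secret game $\Gamma$ and $\eta>0$, one can construct in time polynomial in $|\Gamma|+1/\eta$ an explicit nested win/lose game $G$ with public actions such that $\mathrm{val}(\Gamma)\le\mathrm{val}(G)\le\mathrm{val}(\Gamma)+\eta$.*

Combining this with Theorem 2 and sequential repetition gives our main result for POSGs.

**Theorem 4 (Explicit nested games).** *Given an explicit nested win/lose game with public actions and $j\ge2$ in unary, it is EXPTIME-complete to distinguish value at least $1-2^{-j}$ from value at most $2^{-j}$.*

**Storing an index in hidden bits.** For the PSPACE lower bounds we adapt the hidden-clause reduction of [19]. The players play the QBF game, while Alice privately marks three false literals. She is rewarded if these form a clause.

An explicit game can store the three literals, but a bounded game cannot. We instead give each literal $l$ a number $p(l)\in[0,1]$, and store two independent unobserved bits $X,X'$ with mean $p(l)$. For any literal $l'$,
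$$\mathbb E\big[(X-p(l'))(X'-p(l'))\big]=(p(l)-p(l'))^2.\tag{2}$$
A penalty of this form, a variant of the quadratic score [5], vanishes in expectation only when $l'=l$.

**Theorem 5 (PSPACE-hardness).** *The approximation problem is PSPACE-hard for explicit one-sided games, and for $c$-bounded nested games for some constant $c$.*

**Discounted rewards.** The explicit and succinct columns of Table 1 also hold for stationary infinite-horizon games with discount factor $\beta$, where $1/(1-\beta)$ is an integer given in unary. For membership, truncate after polynomially many steps. For hardness, put the step counter in the state, stop paying after $H$ steps, take $\beta=1-1/(2H)$ and multiply $r_t$ by $\beta^{H-t}$. This multiplies the value by $\beta^H\ge1/2$.

## 6 General POSGs of Bounded Size

When each player has private observations, a bounded game can use the players as its memory, following the idea of [11].

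**Definition 2 (Stack referee).** A stack referee has a finite control and a fixed number of stacks over a finite alphabet. Each control state carries a *flag* in $\{0,1\}$, which is 0 initially. In step 0 it pushes a bottom marker, never popped, on every stack. In each later step $t$ it reads a symbol $\iota_t$ of a fixed input stream, a fair coin, one bit from each player and the top stack symbols. It then changes its control state, sends each player a private symbol, and pushes, pops or does nothing on each stack. Both players are told the kinds of stack operation, but not the symbols involved.

Given weights $\theta_t\ge0$ that sum to 1, the payoff is the expectation of $\sum_t\theta_t\,\mathrm{flag}_t$, where $\mathrm{flag}_t$ is the flag after $t$ steps.

To simulate a stack, we split each entry into two random shares and give one to each player, with a one-time authentication tag [22]. Each entry also contains the key for the entry below it. The state therefore needs to hold only the topmost key.

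**Lemma 5 (Bounded simulation).** *For every stack referee $M$ and $\eta>0$ there is a POSG with flagged states and the following properties. Its state, action and observation sets are finite and depend only on $M$ and $\eta$. Its table in step $t$ depends only on $\iota_t$. For every input stream and all weights, any payoff that a player can guarantee with $M$ can be guaranteed to within $\eta$ in the POSG.*

The error $\eta$ does not grow with the length of the play, because a player loses as soon as one forgery is detected.

**Theorem 6 (Bounded general games).** *For every $\eta\in(0,1/2)$ there is a constant $c$ such that it is EXPTIME-hard to distinguish $c$-bounded win/lose games of value at least $1-\eta$ from those of value at most $\eta$.*

In Theorem 6 the instance is carried by the time-dependent tables. A stack referee can also generate hard instances itself.

**Theorem 7 (A fixed hard game).** *There are a constant $\delta>0$ and a finite stationary POSG with rewards in $\{0,1\}$ for which no deterministic algorithm, given $n$, computes the value of the $n$-step average reward to within $0.49$ in time $O(2^{n^\delta})$. The same holds for the normalised discounted value with discount factor $1-1/n$.*

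By Section 4, the corresponding task takes time polynomial in $n$ for every fixed one-sided game, and space polynomial in $n$ for every fixed nested game.

## 7 Conclusions

We have classified the complexity of approximating two-player zero-sum POSGs by information structure and representation. Unless PSPACE = EXPTIME, one-sided information keeps the problem in polynomial space for explicit games but not for succinct ones. Nested information does so for bounded games but not for explicit ones. Both limits come from the same fact: one secret string raises the QBF game from PSPACE to EXPTIME.

Two quantitative questions remain. Our reduction for bounded nested games has an inverse-polynomial gap, and we do not know the complexity of bounded nested win/lose games with a constant gap. We also do not know whether the bound in Theorem 7 can be raised to $2^{\Omega(n)}$, which would match linear programming.

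## A Arithmetisation

**Proof of Lemma 1.** Take a deterministic one-tape machine for $L$ and a polynomial $m>|x|$ such that the machine halts within $2^m$ steps and uses only cells $0,\dots,2^m-1$. We may assume that it starts and halts on cell 0, leaves that cell blank, and then repeats its final configuration forever.

Write the configuration after $q$ steps as $\kappa_q:\mathbb Z_{2^m}\to\Sigma$. Here $\Sigma$ consists of the tape symbols and the pairs of a control state and a tape symbol. There is a fixed local rule $\Lambda$ with
$$\kappa_{q+1}(i)=\Lambda\big(\kappa_q(i-1),\kappa_q(i),\kappa_q(i+1)\big).$$
Put $d=3|\Sigma|m^2$ and $R=2m$. Embed $\Sigma$ in $\mathbb F$ so that the blank is 0 and the pair (accept, blank) is 1. By interpolation, extend $\Lambda$ to a polynomial of degree less than $|\Sigma|$ in each variable.

Identify $\mathbb Z_{2^m}$ with $\{0,1\}^m$, least significant bit first. In characteristic 2, increment and decrement are the polynomial maps
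$$\mathrm{inc}(z)_h=z_h+\prod_{k<h}z_k,\qquad \mathrm{dec}(z)_h=z_h+\prod_{k<h}(1+z_k),$$
which have degree at most $m$. Let
$$f_0(z)=\sum_{i\le|x|}\kappa_0(i)\prod_{h=1}^m(1+z_h+i_h),$$
where $i_h$ is bit $h$ of $i$. This is the multilinear extension of $\kappa_0$. For $t\ge0$ and $h=t\bmod(m+1)$, define
$$f_{t+1}(z)=\begin{cases}\Lambda\big(f_t(\mathrm{dec}(z)),f_t(z),f_t(\mathrm{inc}(z))\big)&\text{if }h=0,\\ (1+z_h)\,f_t(z|_{z_h=0})+z_h\,f_t(z|_{z_h=1})&\text{if }1\le h\le m.\end{cases}$$
Properties 2 and 3 are immediate from these formulas.

The second operation replaces each positive power of $z_h$ by $z_h$. It preserves the values on $\{0,1\}^m$ and raises no degree. By induction, $f_{q(m+1)}$ is the multilinear extension of $\kappa_q$. The first operation is thus only applied to polynomials of total degree at most $m$, so every $f_t$ has total degree at most $d$.

Finally, $f_t$ agrees with $\kappa_{\lceil t/(m+1)\rceil}$ on $\{0,1\}^m$. Since $T=4^m\ge(m+1)2^m$, the value $f_T(0)$ is the content of cell 0 in the final configuration. This gives property 1. ∎

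## B Proofs of Main Results

**Proof of Theorem 2.** The messages in Algorithm 1 have a fixed order and fixed polynomial lengths. Every bit string is a legal message, once the spare two-bit code for $i$ is read as 1. The checks take polynomial time by Lemma 1, so a circuit for them can be constructed in polynomial time. This defines a single-secret game. If $lo>0$ at the end, then $n^*$ is defined and $lo$ equals the value of $mid$ in round $n^*$.

**The case $x\in L$.** Alice plays as follows.

- In round $n$ she draws $u_n,w_n$ independently and uniformly, sets $q_n(\lambda)=f_{mid}(u_n+\lambda w_n)$, and writes $c_n=(u_n,w_n,q_n)+\sigma_n$. She then writes the pair $(z_n,v_n)$ required by the check.
- In step 3 she writes $e_i=f_{lo}(y_i(lo,z))$.
- If $lo>0$, she draws $\mu$ uniformly from $\mathbb F\setminus\{0\}$ and writes $g=(z_{n^*}+w_{n^*}-y)/\mu$. After Bob's reply she writes $\mu$.

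The equality $v=f_{hi}(z)$ holds throughout. Hence the checks in steps 2 and 3 hold and $e=f_{lo}(y)$. If $lo=0$, she wins.

Fix a pure strategy of Bob. We claim that $(c_n,z_n,w_n)_{n\le R}$ is uniformly distributed. Conditional on the rounds before $n$, the triple $(\sigma_n,u_n,w_n)$ is uniform. The map from it to $(c_n,u_n,w_n)$ is a bijection. Under the same conditioning $\rho_n$ is a function of $c_n$, so the further map to $(c_n,z_n,w_n)$ is also a bijection. The claim follows by induction.

Let $Z=(c_n,z_n)_{n\le R}$. Since $v_n=f_{mid}(z_n)$, all messages before step 5 are functions of $Z$, and so are $lo$, $n^*$ and $y$. Condition on a value of $Z$ with $lo>0$. By the claim, $w_{n^*}$ is uniform, so $g$ is uniform for each value of $\mu$. Therefore $\mu$ remains uniform on $\mathbb F\setminus\{0\}$ given $(Z,g)$, whereas $Q$ is determined by $(Z,g)$.

Alice loses only if $Q(0)\ne f_{lo}(y)$ and
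$$Q(\mu)=q_{n^*}(\rho_{n^*}+1)=f_{lo}(z_{n^*}+w_{n^*})=f_{lo}(y+\mu g).$$
In that event $Q$ and $\lambda\mapsto f_{lo}(y+\lambda g)$ are distinct polynomials of degree at most $d$ that agree at $\mu$. This has probability at most $d/(|\mathbb F|-1)\le2^{-j}$.

**The case $x\notin L$.** Bob plays as follows.

- He draws each $\rho_n$ uniformly, and accepts exactly when $v_n=f_{mid}(z_n)$.
- In step 4 he selects an index with $e_i\ne f_{lo}(y_i(lo,z))$, if there is one.
- In step 5 he writes $Q(\lambda)=f_{lo}(y+\lambda g)$.

Fix any $\sigma$ and any pure strategy of Alice. Call round $n$ *bad* if $q_n$ and $\lambda\mapsto f_{mid}(u_n+\lambda w_n)$ are distinct polynomials that agree at $\rho_n$. Both are determined before $\rho_n$ is drawn. So some round is bad with probability at most $Rd/|\mathbb F|\le2^{-j}$.

Suppose that no round is bad and that the checks in steps 2 and 3 hold. We show that the last check fails. The inequality $v\ne f_{hi}(z)$ holds initially and is preserved, because Bob disputes only false claims. By Lemma 1 and the check in step 3, some $e_i$ is incorrect. Hence $e\ne f_{lo}(y)$, which settles the case $lo=0$.

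If $lo>0$, Bob accepted in round $n^*$, so $q_{n^*}(\rho_{n^*})=f_{lo}(u_{n^*}+\rho_{n^*}w_{n^*})$. That round is not bad, so $q_{n^*}(\lambda)=f_{lo}(u_{n^*}+\lambda w_{n^*})$ for all $\lambda$. Now $Q(0)=f_{lo}(y)\ne e$. Moreover, if $y+\mu g=z_{n^*}+w_{n^*}$, then $Q(\mu)=q_{n^*}(\rho_{n^*}+1)$. Both alternatives of the last check therefore fail.

Bob's guarantee holds for every $\sigma$, and Alice may draw $\sigma$ uniformly herself. This proves the final sentence of the theorem. ∎

**Proof of Lemma 2.** The strategy sets do not depend on $b$, and $|\gamma_t|\le H-t$. This gives homogeneity and the Lipschitz bound.

Let $h$ range over Bob's histories from step $t$, which are sequences of pairs $(a_2,o)$. Fix a strategy of Alice and suppose that Bob plays the actions listed in $h$. Consider the event that he receives the observations in $h$, the state is then $s$, and Alice next plays $a_1$. Write its $b$-weighted probability as $b_h(s)x_h(a_1\mid s)$, where $x_h$ is a stage strategy. Then
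$$b_\emptyset=b,\qquad b_{ha_2o}=\Phi_{t+|h|}(b_h,x_h,a_2,o).$$
Conversely, every family $(x_h)$ is a strategy of Alice, since she knows $h$ and $s$.

Against a pure strategy $\pi_2$, the payoff is the sum of $\mathcal R_{t+|h|}(b_h,x_h,\pi_2(h))$ over the histories $h$ consistent with $\pi_2$. Bob's best response therefore yields $W_\emptyset$, where $W_h=0$ for $|h|=H-t$ and otherwise
$$W_h=\min_{a_2}\Big[\mathcal R_{t+|h|}(b_h,x_h,a_2)+\sum_oW_{ha_2o}\Big].$$
Fix $x_\emptyset$. Each $W_{a_2o}$ depends only on those $x_h$ for which $h$ begins with $(a_2,o)$, and its maximum is $V_{t+1}(b_{a_2o})$. These maxima can be attained simultaneously, and $W_\emptyset$ is nondecreasing in each $W_{a_2o}$. Maximising over $x_\emptyset$ gives (1). ∎

**Proof of Theorem 3.** A *grid distribution* is one whose entries are multiples of $1/K$. For a distribution $p$ on a set $D$, obtain $[p]$ by rounding down all entries but the last, which receives the remaining mass. Then $\|p-[p]\|_1\le2|D|/K$.

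For grid distributions $b$, define $U_H(b)=0$ and
$$U_t(b)=\max_{x}\min_{a_2}\Big[\mathcal R_t(b,x,a_2)+\sum_{o:\,\Phi_o\ne0}\|\Phi_o\|_1\,U_{t+1}\big([\Phi_o/\|\Phi_o\|_1]\big)\Big],$$
where $\Phi_o=\Phi_t(b,x,a_2,o)$ and each $x(\cdot\mid s)$ ranges over grid distributions.

Rounding $x$ changes $\mathcal R_t$ by at most $2|A_1|/K$. It changes the vectors $\Phi_o$ by at most the same amount in total $\ell_1$ norm. By Lemma 2, the bracket in (1) changes by at most $2H|A_1|/K$. Since $\sum_o\|\Phi_o\|_1=1$, rounding the next beliefs costs at most a further $2H|S|/K$. By induction,
$$|U_0(b)-V_0(b)|\le2H^2(|S|+|A_1|)/K.$$
Take $K=\lceil2H^2(|S|+|A_1|)/\varepsilon\rceil$, and let $b$ be the point mass at $s_0$.

If $D_0$ is a common denominator of all $P_t$ and $\bar r_t$, then $U_t$ is a multiple of $(K^2D_0)^{-(H-t)}$, and $|U_t|\le H$. All numbers thus have polynomial length. Depth-first evaluation uses $H$ frames, each of size polynomial in $|G|+\log K$, which gives the space bound.

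Alternatively, tabulate the at most $H(K+1)^{|S|}$ values, trying at most $(K+1)^{|S||A_1|}$ stage strategies for each. For bounded games this gives the time bound. ∎

**Proof of Lemma 3.** For a joint action $a$ and joint observation $o=(o_1,o_2)$, let $M_t^{a,o}$ be the matrix with entries $P_t(s',o\mid s,a)$. The game $\hat G$ has the actions, observations and horizon of $G$. Its states are the grid distributions on $S$, and it starts at the point mass at $s_0$. In state $b$, action $a$ pays $\sum_sb(s)\bar r_t(s,a)$. Observation $o$ occurs with probability $p_{a,o}=\|bM_t^{a,o}\|_1$ and leads to the state $[b^{a,o}]$, where $b^{a,o}=bM_t^{a,o}/p_{a,o}$.

The state is a function $b_h$ of the joint history $h$, which Alice knows. Revealing it to her changes nothing, so $\hat G$ is one-sided. We regard strategies as defined on all sequences of actions and observations, so that the two games have the same strategies.

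Fix a strategy pair and write $\pi(a\mid h)$ for the probability of $a$ after $h$. Let $\gamma_h(s)$ be the expected remaining reward in $G$ from state $s$ when the players continue as after $h$. Let $\hat\gamma_h$ be the expected remaining reward in $\hat G$. For $|h|=t$ and $b=b_h$,
$$\hat\gamma_h-\langle b,\gamma_h\rangle=\sum_{a,o}\pi(a\mid h)\,p_{a,o}\big(\hat\gamma_{hao}-\langle b^{a,o},\gamma_{hao}\rangle\big),$$
where terms with $p_{a,o}=0$ are omitted. Replacing $b^{a,o}$ by $b_{hao}=[b^{a,o}]$ changes each inner product by at most $2|S|H/K$. Backward induction bounds the difference of the two payoffs by $2|S|H^2/K$. This holds for every strategy pair, and hence for the values. ∎

**Proof of Lemma 4.** Introduce a variable for each gate of $C$. This gives a CNF formula in variables $\xi=(\sigma,\omega,\zeta)\in\{0,1\}^M$ that is satisfiable in $\zeta$ exactly when $C(\sigma,\omega)=1$. Let $p$ be the least prime with $p\ge M/\eta$. The game $G$ has three phases.

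1. A uniform $\alpha\in\mathbb Z_p$ is drawn and stored in the state.
2. The bits of $\xi$ are produced one per step. Those of $\sigma$ are drawn by chance and observed by Alice, those of $\omega$ are written by their owners, and those of $\zeta$ are written by Alice. The state accumulates $h=\sum_i\xi_i\alpha^i$.
3. For each clause in turn, Alice writes a string $\xi'\in\{0,1\}^M$, one bit per step. The state accumulates $h'=\sum_i\xi'_i\alpha^i$ and records whether $\xi'$ satisfies the clause. A permanent failure bit is set if it does not, or if $h'\ne h$.

Alice wins if the failure bit is never set. The state consists of the step number, $\alpha,h,h'$ and two bits, so $G$ has polynomial size. Both players observe all actions, Alice also observes $\sigma$, and nothing else is observed. Thus $G$ is nested. Moreover, under any strategies, $\alpha$ is independent of $\sigma$ and the entire action sequence.

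Alice guarantees $\mathrm{val}(\Gamma)$ by playing optimally in $\Gamma$, writing the true gate values and repeating $\xi$.

If Bob plays optimally in $\Gamma$, then $C(\sigma,\omega)=1$ with probability at most $\mathrm{val}(\Gamma)$. Condition on $\sigma$ and all actions, and suppose that $C(\sigma,\omega)=0$. Then $\xi$ violates some clause. To win, Alice must write for that clause a string $\xi'\ne\xi$ with $\sum_i(\xi_i-\xi'_i)\alpha^i=0$. This equation holds with probability at most $M/p\le\eta$. ∎

**Proof of Theorem 4.** Membership was noted in Section 2. For hardness, apply Theorem 2 with error $1/8$ and Lemma 4 with $\eta=1/8$. In the resulting game, Alice (if $x\in L$) or Bob (if $x\notin L$) has a strategy that loses with probability at most $1/4$.

Play $8j+1$ copies in sequence with fresh randomness. The state counts Alice's wins, and she wins overall if she wins a majority. The favoured player uses the above strategy afresh in each copy. Conditional on everything in the earlier copies, that player loses the next one with probability at most $1/4$. By Hoeffding's inequality, the probability of losing a majority is at most $e^{-(8j+1)/8}\le2^{-j}$. ∎

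**Proof of Theorem 5.** Take a QBF with variables $x_1,\dots,x_n$, in quantifier order, and clauses $l_{b,1}\vee l_{b,2}\vee l_{b,3}$ for $b=1,\dots,B$. Deciding whether it is false is PSPACE-complete. Alice owns the universal variables and Bob owns the existential ones.

**The one-sided game.** There are three registers, initially empty. Each variable $x_i$ takes two steps. First its owner announces a value, which the state holds for one step. Then Alice chooses a subset of the registers, and the literal on $x_i$ that has just become false is written to them.

There follow $B$ steps, in any of which Alice may stop the game. If she stops in the $b$th of them, she receives 1 when the registers hold $l_{b,1},l_{b,2},l_{b,3}$. We call this a *match*. All other rewards are 0. Bob observes only the values of the variables, and Alice observes everything.

If the QBF is true, Bob can ensure that every clause is satisfied. No match is then possible, so the value is 0.

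If it is false, Alice follows a winning strategy for her variables and independently draws $b$ uniformly. She writes $l_{b,k}$ to register $k$ if that literal becomes false. She stops at $b$ if all three registers have been written, and otherwise never stops. The assignment is independent of $b$ and falsifies some clause. She therefore obtains a match with probability at least $1/B$.

**The bounded nested game.** Give the $2n$ literals distinct numbers $p(l)\in\{1/(2n),2/(2n),\dots,1\}$, and put $\epsilon=1/(4n^2)$. Writing $l$ to register $k$ now stores only two fresh independent bits $X_k,X'_k$ with mean $p(l)$. Neither player observes them. Stopping at $b$ with all registers nonempty pays
$$\frac14\Big(\epsilon-\sum_{k=1}^3\big(X_k-p(l_{b,k})\big)\big(X'_k-p(l_{b,k})\big)\Big)\in[-1,1],$$
and all other rewards are 0. The current variable or clause is determined by the step number. So $2\cdot5^3+1$ states suffice, as do constant action and observation sets, and the game is nested.

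No observation depends on the stored bits, so (2) applies conditional on all actions. The expected reward for stopping is $\epsilon/4$ for a match and at most 0 otherwise. The strategies above show that the value is at most 0 if the QBF is true, and at least $\epsilon/(4B)$ if it is false. ∎

**Proof of Lemma 5.** Take a finite field $E$ with $|E|\ge5/\eta$ that is large enough to contain the stack alphabet. For $a,b\in E$ and $u\in E^5$, put
$$\mathrm{tag}_{a,b}(u)=b+\sum_{h=1}^5u_ha^h.$$
A *key* is a tuple $k=(a^1,b^1,a^2,b^2)\in E^4$, where the superscripts name the players. A *packet* is an element of $E^5\times E$.

**Construction.** A state of the POSG holds a control state of $M$, whose flag it inherits, and one key per stack. There are also a separate initial state with arbitrary keys, and absorbing states *win* and *lose* with flags 1 and 0. An action consists of a bit for $M$ and one packet per stack. Observations include those of $M$.

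To push a symbol $\tau$ on a stack with key $k$, draw $u^1\in E^5$ uniformly and set $u^2=(\tau,k)-u^1$. Replace $k$ by a fresh uniform key $(a^1,b^1,a^2,b^2)$. Send player $i$ privately the packet $(u^i,\mathrm{tag}_{a^i,b^i}(u^i))$.

Every step after step 0 starts by checking the tags of the submitted packets against the current keys. If one of Alice's fails, the game moves to *lose*. Otherwise, if one of Bob's fails, it moves to *win*. If all pass, the two shares for each stack are added to give a pair $(\tau,k^-)$. The step of $M$ is then performed with top symbol $\tau$, read as a fixed symbol if it lies outside the alphabet. A pop replaces the key by $k^-$.

A player's *correct* packet for a stack is the one received when the current top entry was pushed. The announced stack operations determine which packet this is.

**Analysis.** We treat Alice's guarantee; the argument for Bob is symmetric. She follows her strategy for $M$ and always submits correct packets. Fix a pure strategy of Bob in the POSG. Consider an *ideal* process that generates keys and packets as above, but ignores the submitted packets and uses the true stack contents and keys.

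At the $n$th push, let $(u_n,g_n)$ be Bob's packet and let $a_n$ be the component $a^2$ of the new key. Because $u^1,b^2,a^2$ are fresh, the triple $(u_n,g_n,a_n)$ is uniform conditional on the past. We may therefore draw these triples in advance, independently of each other, of the coins of $M$ and of Alice's randomisation.

In the ideal process, the run of $M$ and all of Bob's actions are functions of those coins, that randomisation and the pairs $(u_n,g_n)$. This has two consequences. First, Bob could generate his packets himself, so the ideal process is a play with $M$ in which Alice's guarantee holds. Second, the run and Bob's packets and actions are jointly independent of $(a_n)_n$.

Consider the first incorrect packet $(u',g')$ that Bob submits, if there is one, with ties broken by stack number. Let $(u_n,g_n)$ be the correct packet. The forgery passes only if
$$g'-g_n=\sum_{h=1}^5(u'_h-u_{n,h})\,a_n^h.$$
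This is a nontrivial polynomial equation of degree at most 5 in $a_n$. By independence, it holds with probability at most $5/|E|\le\eta$.

Couple the real game with the ideal process, so that they agree until that submission. If the forgery fails, the real flag is 1 from then on. Outside an event of probability at most $\eta$, the real flag is therefore at least the ideal flag at all times. The weighted sum of flags lies in $[0,1]$, so Alice's guarantee drops by at most $\eta$. ∎

**Proof of Theorem 6.** We use a single stack referee whose input stream describes a single-secret game. The stream first has one symbol for each bit of $(\sigma,\omega)$, naming chance, Alice or Bob as its source. The referee obtains that bit and pushes it. It shows chance bits to Alice and all other bits to both players. The stream then gives a description of $C$, followed by blanks. Using its stacks as Turing tapes, the referee evaluates $C(\sigma,\omega)$ in polynomial time and permanently sets its flag to the result.

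Until the last bit has been written, the announced stack operations do not depend on $\sigma$. Afterwards, the players' bits are ignored. If $H$ is a polynomial bound on the running time and $\theta_H=1$, each player can therefore guarantee the value of the single-secret game.

Apply Theorem 2 and Lemma 5, each with error at most $\eta/2$, and let $W$ be the set of states with flag 1. The resulting win/lose game has the required values. Its state, action and observation sets depend only on $\eta$. ∎

**Proof of Theorem 7.** Let $J$ be the set of integers $j=\langle i,k\rangle$ such that the $i$th Turing machine does not accept $j$ within $2^{2^{j+1}}$ steps, where $\langle\cdot,\cdot\rangle$ is a standard pairing function. Then $J$ is decidable in time $2^{O(2^j)}$. It is not decidable in time $O(2^{2^j})$, since a machine $i$ with that running time errs on $\langle i,k\rangle$ for large $k$.

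The language $\{1^{2^j}:j\in J\}$ is in EXPTIME. By Theorem 2, we can construct in time $2^{O(j)}$ a single-secret game $\Gamma_j$ whose value is within $2^{-10}$ of $\mathbf 1_J(j)$.

**The referee.** Let $b$ be an even constant, chosen below, and put $B=2^b$. On a blank input stream, the referee runs phases $j=1,2,\dots$. In phase $j$ it constructs $\Gamma_j$, runs it as in the previous proof, sets its flag to the outcome and clears its work stacks. This takes at most $2^{cj}$ steps. It then counts down a binary counter with $bj$ bits, which takes between $B^j$ and $c'B^j$ steps. The integer constants $c,c'$ do not depend on $b$. The flag changes at no other time.

Each phase uses a fresh secret, and its announced stack operations do not depend on that secret until the play of $\Gamma_j$ is over. So the favoured player can ensure that the outcome of phase $j$ is $\mathbf 1_J(j)$ with probability at least $1-2^{-10}$.

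**Timing.** Suppose that $b\ge2c$ and $j\ge2$. The flag for phase $j$ is set by time
$$\sum_{i\le j}2^{ci}+c'\sum_{i<j}B^i\le c''B^{j-1},\qquad c''=2+2c',$$
and it keeps its value until at least time $B^j$. Let $n_j=B^{j-1/2}$. Consider either the uniform weights on $\{0,\dots,n_j-1\}$ or the discounted weights $\theta_t=n_j^{-1}(1-1/n_j)^t$. In both cases the weight outside $[c''B^{j-1},B^j]$ is at most $c''/\sqrt B+e^{-\sqrt B}$. Choose $b$ so that this is at most $0.002$.

**The game.** Apply Lemma 5 with $\eta=0.002$, and let the reward be the flag of the current state. The input stream is constant, so the game is stationary. Its discounted value exists because its finite truncations approximate the discounted payoff uniformly.

For both criteria, the value at $n_j$ is within $2^{-10}+0.004<0.01$ of $\mathbf 1_J(j)$. Comparing a $0.49$-approximation with $1/2$ therefore decides whether $j\in J$. With $\delta=1/(2b)$ we have $n_j^\delta\le2^{j/2}$. An algorithm running in time $O(2^{n^\delta})$ would thus decide $J$ in time $O(2^{2^j})$, a contradiction. ∎

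**Proof of Theorem 1.** All entries are in EXPTIME by Section 2. Computing the value to within $1/(3k)$ solves the approximation problem. Theorem 3 therefore gives the upper bounds for bounded and explicit one-sided games. Lemma 3 with $K=12|S|H^2k$, followed by Theorem 3 with $\varepsilon=1/(6k)$, places bounded nested games in PSPACE.

Both PSPACE lower bounds are given by Theorem 5. The EXPTIME lower bounds for succinct one-sided, explicit nested and bounded general games are Theorems 2, 4 and 6, respectively. The remaining entries follow because one-sided games are nested and nested games are general. ∎
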